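\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\br}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\cmin}{C_{\min}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\les}{\lesssim}
\newcommand{\us}{\mathcal U_H}
\newcommand{\U}{\mathcal U_{H,1}}
\newcommand{\CI}{\mathcal I}
\newcommand{\CO}{\mathcal O}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

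\begin{document}

\title[Rare event asymptotics via a heat equation]{A heat equation proof of the rare event expansion in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katsevich and Katsevich showed that a Laplace-type integral over a domain in $\br^{d+1}$, with the exponent minimized on the boundary, can be expanded to any order $N$ with remainder $\CO((d^2/\la)^N)$. Their proof rests on the high-dimensional Laplace expansion at an interior minimum, which was obtained from Gaussian concentration. We give a short, self-contained proof that uses only calculus, under slightly weaker hypotheses. The main observation is that the Laplace density $(2\pi\tau)^{-d/2}e^{-v/\tau}$ solves, exactly, a heat equation in the time $\tau=1/\la$, whose coefficients are given in closed form in terms of $v$. Each application of the generator costs a factor of $d^2$, and the expansion is Taylor's formula in $\tau$.
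\end{abstract}

\maketitle

\section{Introduction}

In reliability analysis, risk assessment and Bayesian statistics, the probability of a rare event $D\subset\br^{d+1}$, and expectations conditional on it, are expressed through integrals
\begin{equation}\label{intro:int}
\int_D g(u)e^{-\la z(u)}\dd u,\qquad \la\gg1,
\end{equation}
in which $z$ attains its minimum over $D$ at a boundary point. For fixed $d$, the expansion of~\eqref{intro:int} in powers of $1/\la$ is classical~\cite[Chapter 8]{BH}. When $d$ grows with $\la$, one also needs to know how the remainder depends on $d$.

This question was answered by Katsevich and Katsevich~\cite[Proposition 3.1]{KK25}. Under derivative bounds that are allowed to grow with $d$, they proved that the normalized remainder after $N$ terms is $\CO((d^2/\la)^N)$, and they showed by example that $d^2/\la$ is the correct small parameter. Their argument integrates out the direction normal to $\pa D$, which leaves $d$-dimensional integrals with an interior minimum. The dependence on dimension is decided by these interior integrals, and for them the authors invoke the main theorem of~\cite{K24}. Here we prove the whole result, including the interior step, by integration by parts.

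\subsection{Summary of results}
\begin{enumerate}[label=\arabic*.]
\item\textbf{An exact heat equation.} Let $v$ have a minimum $v(0)=0$ with Hessian $I_d$, and let $p_\tau=(2\pi\tau)^{-d/2}e^{-v/\tau}$. On a ball $U$ about the origin, we write down a second-order operator $L$, independent of $\tau$, such that $\pa_\tau p_\tau=L^*p_\tau$. Hence
\begin{equation}\label{intro:ode}
\frac{\mathrm d}{\mathrm d\tau}\int_U fp_\tau\dd x=\int_U (Lf)\,p_\tau\dd x+\text{an exponentially small boundary term}.
\end{equation}
\item\textbf{The interior expansion.} We show that $d^{-2}L$ preserves a natural class of bounded functions, at the price of two derivatives. Iterating~\eqref{intro:ode} gives the Laplace expansion with coefficients $L^jf(0)/j!$ and a remainder of order $(d^2\tau)^N$. This is Proposition~\ref{prop:int}.
\item\textbf{The boundary expansion.} We deduce the expansion of~\eqref{intro:int} to every order, with the smoothness, the derivative growth and the dependence of constants stated in~\cite{KK25}. This is Proposition~\ref{prop:main}.
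\end{enumerate}

\subsection{Significance}
The usual approach treats $e^{-\la v}$ as a perturbation of a Gaussian. On the region $\|x\|\asymp\sqrt{d/\la}$ that carries the mass, the cubic term of $\la v$ can be as large as $\sqrt{d^3/\la}$, so pointwise estimates require $d^3\les\la$. To reach $d^2\les\la$, the proof in~\cite{K24} uses Gaussian concentration to bound moments of tensor forms and exponential moments of the perturbation.

We never expand $e^{-\la v}$ about a Gaussian, so this difficulty does not arise. The factor $d^2$ comes from a direct count: two more derivatives cost one factor of $d$ under the hypotheses, and a trace costs another. Gronwall's inequality takes the place of the exponential moment bound. Half-integer powers of $\la$ never appear, so none have to be cancelled, and the terms of the expansion never have to be written out.

Only the order-$N$ expansion, the main theorem of~\cite{KK25}, is reproved here. We do not revisit the refined first-order bounds or the sampling results of that paper.

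\subsection{Related work}
The setting, the plan of integrating first in the normal direction, and the functions $q_k$ below are taken from~\cite{KK25}. Our tail estimate is a shortened form of the one given there. The growth conditions on the derivatives originate in~\cite{K24}. A different treatment of interior integrals, by polynomial changes of variables, is given in~\cite{KK26}. It expands the logarithm of the integral and reaches larger $d$, but it assumes derivative norms bounded independently of $d$, so it does not cover the hypotheses used here.

Our construction has classical antecedents in fixed dimension. For a quadratic phase, Taylor's formula in the small parameter is a standard route to the expansion~\cite[Chapter 3]{Zw}. For a general phase, it is known that the coefficients can be expressed through a second-order operator; see~\cite[Theorem A.1]{Lu}. The factorizations in~\eqref{AB} below are the usual first step toward the Morse lemma~\cite[\S2]{Mi}, although we make no Morse change of variables. The identities~\eqref{eik} are the eikonal and transport equations of the heat kernel parametrix~\cite{MP,ET}, read in reverse: the phase is given, and we solve for the operator. Differentiating in the parameter and dividing by the gradient of the phase is also the mechanism of the Gauss--Manin approach to asymptotic integrals~\cite{Ma}. What we add is an explicit choice of operator that can be estimated uniformly in $d$ with no extra smoothness.

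\subsection*{Organization}
Section~\ref{sec:not} fixes the setting and Section~\ref{sec:main} states the two expansions. They are proved in Section~\ref{sec:proofs}, apart from two short estimates, whose proofs are in Appendices~\ref{app:tail} and~\ref{app:deriv}.

\section{Notation, assumptions, and problem setting}\label{sec:not}

\subsection{Notation}
Points of $\br^{d+1}$ are written $u=(x,t)$ with $x\in\br^d$. For a $d\times d$ matrix $H\succ0$, put $\|x\|_H^2=x^\top Hx$ and $\|u\|_{H,1}^2=\|x\|_H^2+t^2$. For a multilinear form $T$ on $\br^d$, such as a derivative $\nabla^\ell f(x)$, put
\[
\|T\|_H=\sup\{|T(e_1,\dots,e_\ell)|:\ \|e_1\|_H=\dots=\|e_\ell\|_H=1\}.
\]
The subscript is dropped when $H=I_d$. We write $\us(\rho)=\{x:\|x\|_H\le\rho\}$ and $\U(\rho)=\{u\in D:\|u\|_{H,1}\le\rho\}$.

The letter $C$ and the symbol $\les$ stand for constants that depend only on the order $N$ and on the constants in the derivative bounds being assumed. Any further dependence is stated.

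\subsection{Assumptions and problem setting}
Let $D\subset\br^{d+1}$ be a closed domain, $g$ a measurable function on $D$, and $\la\ge1$ the large parameter. The following assumptions and definitions are those of~\cite{KK25}.

\begin{assumption}[Local geometry]\label{as:1}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $z\in C^2(D)$, its unique minimizer over $D$ is $0\in\pa D$, and $\nabla z(0)=(0_d,1)$.
\item For an open set $\Omega\ni0_d$, the set $\pa D\cap(\Omega\times\br)$ is the graph of a function $\phi\in C^2(\Omega)$ with $\phi(0)=0$ and $\nabla\phi(0)=0$.
\item $H:=\nabla_x^2z(0)+\nabla^2\phi(0)\succ0$.
\item Let $\Phi(x,y)=(x,\phi(x)+y)$. For some $\rho_0>0$ we have $\us(\rho_0)\subseteq\Omega$ and
\[
\Phi\big(\us(\rho_0)\times[0,\rho_0)\big)\subseteq D\cap\big(\us(\rho_0)\times\br\big)\subseteq\Phi\big(\us(\rho_0)\times[0,\infty)\big).
\]
\item $\pa_tz>0$ on $\U(\rho_0)$.
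\end{enumerate}
\end{assumption}

\begin{assumption}[Growth]\label{as:2}
For some $\rho_1\in(0,\rho_0)$ and $s>0$, we have $z(u)-z(0)\ge s\|u\|_{H,1}$ on $D\setminus\U(\rho_1)$.
\end{assumption}

Flatten the boundary by setting
\[
w=z\circ\Phi,\qquad q=g\circ\Phi,\qquad v(x)=w(x,0)-z(0).
\]
Then $v(0)=0$, $\nabla v(0)=0$, $\nabla^2v(0)=H$ and $\pa_yw(0)=1$. Let
\[
\cmin=\min\Big(\inf_{\U(\rho_1)}\pa_tz,\ \inf_{x\in\us(\rho_1)\setminus\{0\}}\frac{2v(x)}{\|x\|_H^2}\Big)\in(0,1].
\]

\begin{definition}[Coefficients]\label{def:coef}
The Laplace coefficients $\nu_j(f)$ of a function $f$ are defined by the expansion
\[
\frac{\sqrt{\det H}}{(2\pi\tau)^{d/2}}\int_{\us(\rho)}fe^{-v/\tau}\dd x=\nu_0(f)+\nu_1(f)\tau+\nu_2(f)\tau^2+\cdots,\qquad\tau\downarrow0,
\]
in which $d$, $f$ and $v$ are held fixed. They do not depend on the small radius $\rho$, since $v>0$ away from the origin. Set
\begin{equation}\label{Qk}
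Q_1=\frac{q}{\pa_yw},\qquad Q_{k+1}=\frac{\pa_yQ_k}{\pa_yw},\qquad q_k=Q_k(\cdot,0),\qquad a_m=d^{-2m}\sum_{k=1}^{m+1}\nu_{m+1-k}(q_k).
\end{equation}
In particular, $a_0=q_1(0)=g(0)$.
\end{definition}

\section{Main integral expansions}\label{sec:main}

Throughout, $\e=\sqrt{d/\la}$.

\begin{proposition}[Boundary expansion]\label{prop:main}
Let $N\ge1$, let $|g|\le1$ on $D$, and let Assumptions~\ref{as:1} and~\ref{as:2} hold. Let $R\ge12/\cmin+2(1+2N)(\log\la)/d$, and let $C_R$, $C_{q,\ell}$, $C_{w,\ell}$ be constants such that
\begin{equation}\label{scales}
\e\le s,\qquad R\e\le\min\Big(1,\ \rho_0,\ 2\rho_1,\ \frac1{2C_{w,0}+2C_{w,1}}\Big),\qquad \frac{R^4d^2}{\la}\le C_R.
\end{equation}
On $\us(R\e)\times[0,(R\e)^2)$, suppose that $q\in C^{2N}$, $w\in C^{2N+2}$, and
\begin{equation}\label{ybd}
|\pa_y^jq|\le C_{q,0}\quad(0\le j\le N),\qquad |\pa_y^jw|\le C_{w,0}\quad(2\le j\le N+1).
\end{equation}
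For $x\in\us(R\e)$, $\ell\ge1$ and $j\ge0$, suppose that
\begin{alignat}{2}
\|\nabla_x^\ell\pa_y^jq(x,0)\|_H&\le C_{q,\ell}\,d^{\lceil\ell/2\rceil}&\qquad&\text{if }\ \ell+2j\le2N,\label{qbd}\\
\|\nabla_x^\ell\pa_y^jw(x,0)\|_H&\le C_{w,\ell}\,d^{(\lceil\ell/2\rceil-2)_+}&&\text{if }\ 3\le\ell+2j\le2N+2.\label{wbd}
\end{alignat}
Then
\begin{equation}\label{expansion}
\int_Dge^{-\la z}\dd u=\frac{(2\pi/\la)^{d/2}e^{-\la z(0)}}{\la\sqrt{\det H}}\bigg(g(0)+\sum_{m=1}^{N-1}a_m\Big(\frac{d^2}\la\Big)^m+\Rem_N\bigg),
\end{equation}
where $|a_m|\le C$ for $m<N$ and $|\Rem_N|\le C'(d^2/\la)^N$. The constant $C$ depends only on $N$, the $C_{q,\ell}$ and the $C_{w,\ell}$. The constant $C'$ depends only on these and on $C_R$.
\end{proposition}

\begin{remark}[Comparison with~\cite{KK25}]
This is~\cite[Proposition 3.1]{KK25} with two requirements removed. There, one also assumes that $R\e\sup_{\us(\rho_1)}\|\nabla^2\phi\|_H\le2$, and that the bound on $\pa_y^2w$ holds up to height $y=R\e$. The index ranges in~\eqref{qbd} and~\eqref{wbd} are the same as there, rewritten in terms of $\ell+2j$.
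\end{remark}

The second expansion concerns interior minima. Let $U=\{x\in\br^d:\|x\|\le r\}$ with $0<r\le1$, and write
\begin{equation}\label{Jdef}
p_\tau=(2\pi\tau)^{-d/2}e^{-v/\tau},\qquad J_\tau(f)=\int_Ufp_\tau\dd x.
\end{equation}

\begin{definition}[Amplitudes]\label{def:amp}
A function $f\in C^{2k}(U)$ is \emph{basic of order $k$} if $\|\nabla^\ell f\|\les d^{\lceil\ell/2\rceil}$ on $U$ for $0\le\ell\le2k$. An \emph{amplitude of order $k$} is a function $F(f_1,\dots,f_n)$, where the $f_i$ are basic of order $k$ and $F\in C^\infty(\br^n)$. Constants in estimates for an amplitude may depend on its \emph{outer function} $F$.
\end{definition}

Every amplitude satisfies $|f|\les1$. In our application, the outer functions come from a finite list determined by $N$.

\begin{proposition}[Interior expansion]\label{prop:int}
Let $N\ge1$, and let $v\in C^{2N+2}(U)$ satisfy $v(0)=0$, $\nabla v(0)=0$, $\nabla^2v(0)=I_d$. Suppose that on $U$,
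\begin{equation}\label{vbd}
r\|\nabla^3v\|\le1,\qquad \|\nabla^\ell v\|\les d^{\lceil\ell/2\rceil-2}\quad(3\le\ell\le2N+2).
\end{equation}
Let $f$ be an amplitude of order $k$, where $0\le k\le N$. Then $|\nu_j(f)|\les d^{2j}$ for $j<k$, and
\begin{equation}\label{intexp}
\Big|J_\tau(f)-\sum_{j=0}^{k-1}\nu_j(f)\tau^j\Big|\le Ce^{Cd^2\tau}\Big((d^2\tau)^k+e^{-r^2/(8\tau)}\Big),\qquad 0<\tau\le\frac{r^2}{36d}.
\end{equation}
\end{proposition}

This is a local form of the expansion of~\cite{K24}. It is proved from scratch in Section~\ref{sec:heat}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:main}}\label{sec:red}
After substituting $H^{-1/2}x$ for $x$ and subtracting a constant from $z$, we may assume $H=I_d$ and $z(0)=0$. Take $r=R\e/2$ as the radius of $U$, and set
\[
D_1=\Phi\big(U\times[0,r^2]\big)\subseteq D,\qquad \CI(E)=\la\Big(\frac{\la}{2\pi}\Big)^{d/2}\int_Ege^{-\la z}\dd u.
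\]
The expression in parentheses in~\eqref{expansion} is then $\CI(D)$. The lower bound on $R$ gives
\begin{equation}\label{Rfacts}
\frac{Rd}4\ge3d+\Big(N+\frac12\Big)\log\la,\qquad \la r^2=\frac{R^2d}4\ge\frac{3Rd}{\cmin}\ge3Rd,
\end{equation}
and therefore
\begin{equation}\label{rfacts}
\la r^2\ge36d,\qquad e^{-\la r^2/8}\le\la^{-N}.
\end{equation}

\begin{lemma}[Integral outside $D_1$]\label{lma:tail}
We have $|\CI(D\setminus D_1)|\le7\la^{-N}$.
\end{lemma}

The proof is in Appendix~\ref{app:tail}.

\begin{lemma}[Integral over $D_1$]\label{lma:D1}
For $1\le k\le N$, the function $q_k$ is an amplitude of order $N+1-k$, with an outer function that depends only on $k$. Moreover,
\[
\Big|\CI(D_1)-\sum_{k=1}^N\la^{1-k}J_{1/\la}(q_k)\Big|\les\la^{-N}J_{1/\la}(1).
\]
\end{lemma}

\begin{proof}
On $U\times[0,r^2]$ we have $|\pa_yw-1|\le C_{w,1}r+C_{w,0}r^2\le1/2$, by~\eqref{scales}. By induction, $Q_k$ is a universal polynomial in $1/\pa_yw$, the $\pa_y^jq$ with $j\le k-1$, and the $\pa_y^jw$ with $2\le j\le k$. So~\eqref{ybd} gives $|Q_k|\les1$ for $k\le N+1$. At $y=0$, the functions $\pa_y^jq$ with $j\le k-1$ and $\pa_y^jw$ with $1\le j\le k$ are basic of order $N+1-k$, by~\eqref{qbd} and~\eqref{wbd}. Since the reciprocal function on $[1/2,\infty)$ extends smoothly to $\br$, the first claim follows.

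By the recursion~\eqref{Qk}, the derivative below telescopes, and
\[
\la qe^{-\la w}=-\pa_y\Big(e^{-\la w}\sum_{k=1}^N\la^{1-k}Q_k\Big)+\la^{-N}Q_{N+1}\cdot\la(\pa_yw)e^{-\la w}.
\]
Integrate over $y\in[0,r^2]$. The endpoint $y=0$ contributes $e^{-\la v}\sum_k\la^{1-k}q_k$. The endpoint $y=r^2$ contributes $\CO(\la^{-N}e^{-\la v})$, by~\eqref{rfacts} and $w(x,r^2)\ge v(x)+r^2/2$. So does the last term, because $\la(\pa_yw)e^{-\la w}$ is positive and has integral at most $e^{-\la v}$. Now integrate over $x\in U$, noting that $\Phi$ has Jacobian one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By~\eqref{wbd} with $j=0$, Proposition~\ref{prop:int} applies on the ball of radius $\min(r,1/C_{w,3})$. It gives $|\nu_j(q_k)|\les d^{2j}$ for $j\le N-k$. Hence $|a_m|\les1$ for $m<N$.

Suppose first that $rC_{w,3}\le1$, so that this ball is $U$. By~\eqref{rfacts}, we may take $\tau=1/\la$ in~\eqref{intexp}. We obtain $J_{1/\la}(1)\le Ce^{Cd^2/\la}$ and
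\[
\la^{1-k}\Big|J_{1/\la}(q_k)-\sum_{j=0}^{N-k}\nu_j(q_k)\la^{-j}\Big|\le Ce^{Cd^2/\la}\Big(\frac{d^2}\la\Big)^N,\qquad1\le k\le N.
\]
Sum over $k$ and use Lemmas~\ref{lma:tail} and~\ref{lma:D1}. By~\eqref{Qk}, the terms with $j+k-1=m$ add up to $a_m(d^2/\la)^m$. Thus
\begin{equation}\label{final}
|\Rem_N|\le Ce^{Cd^2/\la}(d^2/\la)^N.
\end{equation}
Since $d^2/\la\le C_R$, this is the required bound.

If instead $rC_{w,3}>1$, then $d$ and $\la$ are bounded. Indeed, $(2r)^4\la=R^4d^2/\la\le C_R$ gives $d\le\la\le C_RC_{w,3}^4$. Also $J_{1/\la}(1)\le\la^{d/2}$, because $v\ge0$ and $U$ has volume at most one. So the two lemmas bound $\CI(D)$, and hence $\Rem_N$, by a constant of the type allowed for $C'$. As $d^2/\la\ge1/(C_RC_{w,3}^4)$, the claim follows.
\end{proof}

\begin{remark}
When $R\e\,C_{w,3}\le2$, the bound~\eqref{final} holds without the hypothesis $R^4d^2/\la\le C_R$. Also, for $j\ge1$ and $\ell\ge2$, the condition~\eqref{wbd} served only to make $\pa_y^jw(\cdot,0)$ basic. For these indices its right side may be enlarged to $C_{w,\ell}\,d^{\lceil\ell/2\rceil}$.
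\end{remark}

\subsection{Proof of Proposition~\ref{prop:int}}\label{sec:heat}
By Taylor's formula, $\nabla v=Ax$ and $v=x^\top Bx$, with the symmetric matrices
\begin{equation}\label{AB}
A(x)=\int_0^1\nabla^2v(\theta x)\dd\theta,\qquad B(x)=\int_0^1(1-\theta)\nabla^2v(\theta x)\dd\theta.
\end{equation}
The first condition in~\eqref{vbd} gives $\|\nabla^2v(\theta x)-I_d\|\le\theta$. Therefore, on $U$,
\begin{equation}\label{Abd}
\|A-I_d\|\le1/2,\qquad v(x)\ge\|x\|^2/3.
\end{equation}
Define a symmetric matrix field $G$, a function $h$ and a vector field $b$ by
\begin{equation}\label{Gb}
G=A^{-1}BA^{-1},\qquad h=\tr(G\nabla^2v),\qquad b=\dv G+A^{-1}\int_0^1(\nabla h)(\theta x)\dd\theta,
\end{equation}
where $(\dv G)_j=\sum_i\pa_iG_{ij}$. Our operator and its formal adjoint are
\[
Lf=\dv(G\nabla f+fb),\qquad L^*p=\dv(G\nabla p)-b\cdot\nabla p.
\]

\begin{lemma}[Heat equation]\label{lma:heat}
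For all $\tau>0$, we have $\pa_\tau p_\tau=L^*p_\tau$ on $U$.
\end{lemma}

\begin{proof}
Since $A^{-1}\nabla v=x$, we have $\nabla v\cdot G\nabla v=x^\top Bx$ and $b\cdot\nabla v=\dv G\cdot\nabla v+h-h(0)$. As $G(0)=I_d/2$, these identities read
\begin{equation}\label{eik}
\nabla v\cdot G\nabla v=v,\qquad \dv(G\nabla v)-b\cdot\nabla v=d/2.
\end{equation}
Using $\nabla p_\tau=-p_\tau\nabla v/\tau$, we conclude that
\[
L^*p_\tau=\Big(\frac{\nabla v\cdot G\nabla v}{\tau^2}-\frac{\dv(G\nabla v)-b\cdot\nabla v}{\tau}\Big)p_\tau=\Big(\frac v{\tau^2}-\frac d{2\tau}\Big)p_\tau=\pa_\tau p_\tau.\qedhere
\]
\end{proof}

\begin{lemma}[Each application of $L$ costs $d^2$]\label{lma:L}
We have $\|G\|\les1$ and $\|b\|\les d$ on $U$. If $f$ is an amplitude of order $k$, where $1\le k\le N$, then $d^{-2}Lf$ is an amplitude of order $k-1$, whose outer function depends only on that of $f$.
\end{lemma}

This follows from the product and chain rules; see Appendix~\ref{app:deriv}. We now integrate the heat equation against $f$.

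\begin{lemma}[One step of the expansion]\label{lma:step}
If $f$ is an amplitude of order $k\ge1$ and $0<\tau\le r^2/(36d)$, then
\begin{equation}\label{step}
\Big|J_\tau(f)-f(0)-\int_0^\tau J_\sigma(Lf)\dd\sigma\Big|\les e^{-r^2/(8\tau)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $V=G\nabla f+fb+fG\nabla v/\tau$. Since $G$ is symmetric, $p_\tau Lf-fL^*p_\tau=\dv(p_\tau V)$. We have $\|\nabla f\|\les d$ and $\|\nabla v\|\le3r/2$, so $\|V\|\les d+r/\tau\les r/\tau$. Lemma~\ref{lma:heat}, the divergence theorem, \eqref{Abd} and $|\pa U|=(d/r)|U|$ now give
\[
\Big|\frac{\mathrm d}{\mathrm d\tau}J_\tau(f)-J_\tau(Lf)\Big|\les\frac d\tau\cdot\frac{|U|\,e^{-r^2/(3\tau)}}{(2\pi\tau)^{d/2}}\le\frac d\tau\,3^{d/2}e^{-r^2/(6\tau)}\le\frac{r^2}{\tau^2}e^{-r^2/(8\tau)}.
\]
The second inequality uses $|U|e^{-r^2/(6\tau)}\le\int_{\br^d}e^{-\|x\|^2/(6\tau)}\dd x=(6\pi\tau)^{d/2}$. The third uses $3^{d/2}\le e^d$ and $d\le r^2/(36\tau)$.

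The right side is the derivative of $8e^{-r^2/(8\tau)}$. Also, $J_\tau(f)\to f(0)$ as $\tau\downarrow0$, and likewise for $Lf$, by the substitution $x=\sqrt\tau\,\xi$, the bound~\eqref{Abd} and dominated convergence. Integrating in $\tau$ proves~\eqref{step}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:int}]
We prove~\eqref{intexp} with $L^jf(0)/j!$ in place of $\nu_j(f)$, by induction on $k$.

Lemma~\ref{lma:L} gives $|L1|\les d^2$, so~\eqref{step} yields $J_\tau(1)\le C+Cd^2\int_0^\tau J_\sigma(1)\dd\sigma$. By Gronwall's inequality, $J_\tau(1)\le Ce^{Cd^2\tau}$. Amplitudes are bounded, so this settles $k=0$.

Let $k\ge1$. The induction hypothesis, applied to the amplitude $d^{-2}Lf$, gives
\[
\Big|J_\sigma(Lf)-\sum_{j=0}^{k-2}\frac{L^{j+1}f(0)}{j!}\sigma^j\Big|\le Cd^2e^{Cd^2\tau}\Big((d^2\tau)^{k-1}+e^{-r^2/(8\tau)}\Big),\qquad0<\sigma\le\tau.
\]
Inserting this in~\eqref{step} and using $d^2\tau\le e^{d^2\tau}$ completes the induction.

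Finally, let $\tau\downarrow0$ with everything else fixed. Uniqueness of asymptotic expansions shows that
\[
\nu_j(f)=\frac{L^jf(0)}{j!},\qquad j<k.
\]
By Lemma~\ref{lma:L}, $d^{-2j}L^jf$ is an amplitude, so $|\nu_j(f)|\les d^{2j}$.
\end{proof}

\begin{example}
If $v=\|x\|^2/2$, then $L=\Delta/2$. If $d=1$ and $v=x^2/2+\alpha x^3/6+\beta x^4/24$, then $G=v/(v')^2$ and $b=G'+(Gv''-1/2)/v'$. This gives the familiar first correction,
\[
\nu_1(f)=Lf(0)=\tfrac12f''(0)-\tfrac{\alpha}2f'(0)+\big(\tfrac5{24}\alpha^2-\tfrac18\beta\big)f(0).
\]
\end{example}

\appendix

\section{Omitted proof from Section~\ref{sec:red}}\label{app:tail}

\begin{proof}[Proof of Lemma~\ref{lma:tail}]
We claim that every $u=(x,t)\in D$ satisfies at least one of the following:
\begin{enumerate}[label=(\roman*)]
\item $z(u)\ge s\max(\|u\|,\rho_1)$;
\item $u=\Phi(x,y)$ with $\|x\|\le\rho_1$ and $y\ge0$, and $z(u)\ge\cmin(\|x\|^2/2+y)$.
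\end{enumerate}
If $\|u\|>\rho_1$, then (i) is Assumption~\ref{as:2}. Otherwise, follow the vertical segment from $u$ down to $(x,\phi(x))$. It meets $\pa D$ only at its lower end, so it lies in $D$. If it stays in $\U(\rho_1)$, the definition of $\cmin$ gives (ii). If it leaves $\U(\rho_1)$ at a point $u'$, then $z(u)\ge z(u')\ge s\rho_1$, by Assumption~\ref{as:1}(e), Assumption~\ref{as:2} and continuity. This gives (i).

In case (i), the inequalities $s\ge\e$, $\rho_1\ge r$ and $\|u\|\ge\|u\|_{\ell^1}/\sqrt{2d}$ give
\[
\la z(u)\ge\frac{\la\e}2(r+\|u\|)\ge\frac{Rd}4+\sqrt{\la/8}\,\|u\|_{\ell^1}.
\]
Since $|g|\le1$, such points contribute to $|\CI(D\setminus D_1)|$ at most
\[
\la\Big(\frac\la{2\pi}\Big)^{d/2}\Big(\frac{32}\la\Big)^{(d+1)/2}e^{-Rd/4}\le6\sqrt\la\,e^{d-Rd/4}\le6\la^{-N},
\]
where we used $16/\pi\le e^2$ and~\eqref{Rfacts}.

In case (ii), $u\notin D_1$ forces $\|x\|^2/2+y\ge r^2/2$. Hence, by~\eqref{Rfacts},
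\[
\la z(u)\ge\frac{3Rd}4+\frac{\la\cmin}2\Big(\frac{\|x\|^2}2+y\Big).
\]
Integrating over $x\in\br^d$ and $y\ge0$, we see that such points contribute at most $(2/\cmin)^{d/2+1}e^{-3Rd/4}$. Since $2/\cmin\le R/6\le e^{R/6}$ and $d/2+1\le3d/2$, this is at most $e^{-Rd/2}\le\la^{-N}$.
\end{proof}

\section{Derivative bounds}\label{app:deriv}

For a tensor field $T\in C^n(U)$, write $T=\CO_n(K)$ if
\[
\|\nabla^\ell T\|\les K\,d^{\lfloor\ell/2\rfloor}\quad\text{on }U,\qquad0\le\ell\le n.
\]
In this notation, the second condition in~\eqref{vbd} says that $\nabla^3v=\CO_{2N-1}(1)$. A basic function $f$ of order $k\ge1$ has $\nabla f=\CO_{2k-1}(d)$. We use four rules.
\begin{enumerate}[label=(R\arabic*)]
\item If $T=\CO_n(K)$ and $T'=\CO_n(K')$, then contracting one index of $T$ with one index of $T'$ gives $\CO_n(KK')$. This covers matrix products and inner products. It follows from Leibniz's rule, because the operator norm is submultiplicative under such a contraction and $\lfloor i/2\rfloor+\lfloor j/2\rfloor\le\lfloor(i+j)/2\rfloor$.
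\item A trace over two indices of a tensor multiplies its norm by at most $d$.
\item If $T=\CO_n(K)$, then $x\mapsto\int_0^1\eta(\theta)T(\theta x)\dd\theta$ is $\CO_n(K)$ for any continuous weight with $|\eta|\le1$.
\item If $\|T\|\les1$ and $\nabla T=\CO_n(1)$, then $T=\CO_{n+1}(1)$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lma:L}]
Call a matrix field $M$ \emph{tame} if $\|M\|\les1$ and $\nabla M=\CO_{2N-1}(1)$. A tame field is $\CO_{2N}(1)$ by (R4), so products of tame fields are tame by (R1). The Hessian $\nabla^2v$ is tame by~\eqref{vbd}, and $A$ and $B$ are tame by (R3).

The field $A^{-1}$ is tame as well. Indeed, $\|A^{-1}\|\le2$ by~\eqref{Abd}. If $A^{-1}=\CO_n(1)$ for some $n\le2N-1$, then $\nabla(A^{-1})=-A^{-1}(\nabla A)A^{-1}=\CO_n(1)$, and so $A^{-1}=\CO_{n+1}(1)$. Induction on $n$ gives the claim.

Hence $G$ and $G\nabla^2v$ are tame. The vector fields $\dv G$ and $\nabla h$ are traces of their gradients, so both are $\CO_{2N-1}(d)$ by (R2). From~\eqref{Gb} we conclude that
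\[
G=\CO_{2N}(1),\qquad b=\CO_{2N-1}(d).
\]

Now let $f=F(f_1,\dots,f_n)$ be an amplitude of order $k$. By the chain rule,
\begin{equation}\label{chain}
Lf=F\,\dv b+\sum_i(\pa_iF)\big(\dv(G\nabla f_i)+b\cdot\nabla f_i\big)+\sum_{i,j}(\pa_i\pa_jF)\,\nabla f_i\cdot G\nabla f_j,
\end{equation}
with $F$ and its derivatives evaluated at $(f_1,\dots,f_n)$. The vector fields $b$, $\nabla f_i$ and $G\nabla f_i$ are all $\CO_{2k-1}(d)$. For any two such fields $X,Y$ and any $\ell\le2k-2$, the rules (R2) and (R1) give
\[
\|\nabla^\ell\dv X\|\le d\,\|\nabla^{\ell+1}X\|\les d^2d^{\lceil\ell/2\rceil},\qquad\|\nabla^\ell(X\cdot Y)\|\les d^2d^{\lfloor\ell/2\rfloor}.
\]
So $d^{-2}\dv X$ and $d^{-2}X\cdot Y$ are basic of order $k-1$, as are the $f_i$. Thus~\eqref{chain} expresses $d^{-2}Lf$ as a smooth function, determined by $F$ alone, of basic functions of order $k-1$.
\end{proof}

\end{document}
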